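\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[shortlabels]{enumitem}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}

\newcommand{\bA}{\mathbf{A}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\fY}{\mathfrak{Y}}
\newcommand{\fZ}{\mathfrak{Z}}
\newcommand{\fin}{\mathrm{fin}}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Emb}{Emb}
\DeclareMathOperator{\Frac}{Frac}
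\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\rk}{rk}

\title[Invariant subvarieties of infinite affine space]{Invariant subvarieties of infinite affine space for noetherian permutation groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a permutation group on a countable set $\Omega$. We classify the $G$-stable closed subsets of the affine space $\bA^{\Omega}$ whenever the topological form of Cohen's noetherianity theorem holds for $G$, and we show that this hypothesis is necessary. The $G$-irreducible subsets correspond to pairs consisting of a finite tree of finite dimensional varieties and a combinatorial type. For the infinite symmetric group this is a theorem of Nagpal and Snowden. The new cases include the automorphism groups of the rational line and of homogeneous trees, and iterated wreath products. For these groups we also extend the Nagpal--Snowden correspondence with C3 varieties.
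\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $G$ be a group of permutations of a countable set $\Omega$, let $A$ be a non-zero noetherian ring, and let $\fX=\bA^{\Omega}$ be the spectrum of $R=A[\xi_a]_{a \in \Omega}$. When $G$ is the infinite symmetric group $\fS$, the closed $G$-subsets of $\fX$ satisfy the descending chain condition by a theorem of Cohen \cite{cohen,cohen2}, and Nagpal and Snowden \cite{NS} classified them. Cohen's theorem has since been extended to many other groups \cite{LS,GL}, and Laudone and Snowden \cite[\S 1.2]{LS} proposed looking for a classification in one of the new cases, that of boron trees. In this paper, we give a classification for every group that satisfies the chain condition.

\subsection{The classification theorem} \label{ss:intro}

We say that $G$ is {\bf noetherian} if, for every $d \ge 1$, the closed $G$-subsets of $\bA^{\Omega \times [d]}$ satisfy the descending chain condition. Examples are $\fS$, its iterated wreath powers, the group $\Aut(\bQ,<)$, and the automorphism groups of the homogeneous rooted binary tree and boron tree, acting on leaves (\S \ref{ss:noeth}). A noetherian group is also noetherian on $\Omega \times [d]$, so our results cover $X^{\Omega}$ for every affine $A$-scheme $X$ of finite type.

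Taking the closure of $G$ in the full symmetric group does not change the closed $G$-subsets, so we always assume that $G$ is closed. A non-empty closed $G$-subset is {\bf $G$-irreducible} if it is not the union of two smaller ones. When $G$ is noetherian, every closed $G$-subset is a finite union of $G$-irreducible ones.

For $\fS$, over a field, a proper irreducible subset is described by one finite dimensional variety and one partition of $\infty$ \cite[Theorem~1.1]{NS}. In general the variety must be replaced by a tree of varieties. A {\bf tower} over a field $F$ is defined, by a finite recursion, to be a tuple
\[ Z=(K,V;Z_1,\ldots,Z_m), \qquad m \ge 0, \]
where the {\bf root} $K$ is a finitely generated extension field of $F$, the set $V \subset K$ is finite, and the {\bf branches} $Z_i$ are towers over $K$ whose roots are regular extensions of $K$. The order of the branches is immaterial. Geometrically, $Z$ is a finite rooted tree of varieties, each equipped with finitely many rational functions and a dominant rational map to its parent with geometrically integral generic fiber. A tower over $A$ is a tower over the residue field of a prime of $A$.

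Define the ring $B(Z)$ recursively as the tensor product over $K$ of countably infinitely many copies of each $B(Z_i)$; thus $B(Z)=K$ if $m=0$. It is a domain, and its fraction field $L(Z)$ is regular over $K$. Let $\Lambda(Z) \subset B(Z)$ be the union of $V$ and all the copies of the sets $\Lambda(Z_i)$. We call $(L(Z),\Lambda(Z))$ the {\bf unfolding} of $Z$, and write $\Aut(Z)$ for the group of $F$-automorphisms of $L(Z)$ that preserve $\Lambda(Z)$. Different towers can have the same unfolding, and Definition~\ref{def:reduced} singles out a normal form, the {\bf reduced} towers.

Next we define the combinatorial datum. A permutation group is {\bf oligomorphic} if it has finitely many orbits on $n$-tuples for each $n$. Let $\Emb(G)$ be the set of maps $\Omega \to \Omega$ that agree on each finite set with some element of $G$. For a surjection $c \colon \Omega \to \Lambda(Z)$, put
\[ H_c=\{ g \in G \mid c \circ g \in \Aut(Z) \circ c \}. \]
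We say that $c$ is {\bf saturated} if:
\begin{enumerate}[(S1)]
\item the group $H_c$ is oligomorphic; and
\item if $e \in \Emb(G)$ and $c$ satisfies every polynomial relation over $A$ that $c \circ e$ satisfies, then $e \in \Emb(H_c)$.
\end{enumerate}
A {\bf type} for $Z$ is an $\Aut(Z) \times G$-orbit $\lambda$ of saturated surjections. The set of types depends on $Z$ only through a finite amount of combinatorial information (Remark~\ref{rmk:discrete}). Any $c \in \lambda$ is an $L(Z)$-point of $\fX$, and we let $\Theta(\lambda,Z)$ be the Zariski closure of its $G$-orbit.

\begin{theorem} \label{thm:main}
Suppose that $G$ is noetherian. Then $\Theta$ is a bijection between:
\begin{enumerate}[(a)]
\item pairs $(\lambda,Z)$, where $Z$ is a reduced tower over $A$, taken up to isomorphism, and $\lambda$ is a type for $Z$; and
\item $G$-irreducible closed subsets of $\fX$.
\end{enumerate}
\end{theorem}

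Corollary~\ref{cor:points} describes the points of these sets, their equations, and the containments between them. Towers without branches give back the classification of \cite{NS}. Over a field, and for infinite $\Omega$, they account for all proper subvarieties exactly when $G$ is one of Cameron's five highly homogeneous groups (\S \ref{ss:bounded}). On the other hand, every reduced tower $Z$ is needed for some group: take $G=\Aut(Z)$ acting on $\Lambda(Z)$, and let $c$ be the identity.

The hypothesis on $G$ is the weakest under which such a classification can hold:

\begin{theorem} \label{thm:converse}
A permutation group $G$ is noetherian if and only if, for all $d$, every closed $G$-subset of $\bA^{\Omega \times [d]}$ is a finite union of sets $\Theta(\lambda,Z)$.
\end{theorem}

The proof of Theorem~\ref{thm:main} has three steps. First, each $G$-irreducible set has a canonical orbit of ``generic'' points. Second, the chain condition bounds the size of a minimal algebraically dependent set of coordinates of a generic point. Third, a lemma of Seymour on longest circuits in matroids lets us decompose the residue field of that point, by induction on this bound, as the unfolding of a tower.

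\subsection{C3 subsets}

Following \cite{NS}, call a point of $\fX$ {\bf finitary} if it has finitely many distinct coordinates, and let $\fX_{\fin}$ be the set of these points. For a partition $\cU$ of $\Omega$ into $r$ parts, let $\fX_{\cU} \cong \bA^r$ be the locus of points that are constant on each part. We call a $G$-stable subset $\fY$ of $\fX_{\fin}$ a {\bf C3 subset} if:
\begin{itemize}
\item $\fY \cap \fX_{\cU}$ is Zariski closed for every finite partition $\cU$; and
\item $\fY$ is {\bf $\Pi$-closed}: for any field $k$, a finitary $k$-point belongs to $\fY$ if it agrees on each finite subset of $\Omega$ with some $k$-point of $\fY$.
\end{itemize}
For $G=\fS$, these are equivalent to the C3 subvarieties of \cite{NS}, by \cite[\S 7]{NS}. The correspondence \cite[Theorem~1.2]{NS} is therefore a special case of the next result.

\begin{theorem} \label{thm:C3}
Suppose that $G$ is noetherian. The map
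\[ \{ \text{closed $G$-subsets of $\fX$} \} \to \{ \text{C3 subsets of $\fX_{\fin}$} \}, \qquad \fZ \mapsto \fZ \cap \fX_{\fin} \]
is injective. It is bijective if $G$ admits a filling (Definition~\ref{def:filling}). This is so for all the groups listed at the start of \S \ref{ss:intro}, acting on $\Omega \times [d]$ for any $d$.
\end{theorem}

\subsection{Some examples}

In these examples $A=\bC$.

\begin{example}
Let $G=\Aut(\bQ,<)$, and let $Z=(\bC(s,t),\{s,t\})$, with no branches. Let $c$ equal $s$ to the left of $\sqrt{2}$ and $t$ to the right. Then $c$ is saturated, and the corresponding subvariety consists of the functions on $\bQ$ that change value at most once. A cut at a rational number gives the same orbit closure, but violates (S2).
\end{example}

\begin{example}
Let $G=\fS \wr \fS$ act on $\bN^2 \times [2]$, so that $\fX$ is the space of arrays $(p_{ij})$ of points in the plane. Consider the closure of the set of arrays such that the $i$th row lies on a line $\ell_i$ and all the $\ell_i$ are tangent to a common smooth conic. Its tower is
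\[ \{ \text{conics} \} \leftarrow \{ (\text{conic, tangent line}) \} \leftarrow \{ (\text{conic, tangent line, point on the line}) \}, \]
with the two coordinates of the point as the only marked functions.
\end{example}

\begin{example}
Let $\Omega$ be the set of leaves of the homogeneous rooted binary tree. Impose $(\xi_a-\xi_b)(\xi_{a'}-\xi_{b'})=0$ whenever the four leaves span the tree $((a,b),(a',b'))$. To obtain a generic solution, choose a maximal chain of vertices containing no leaf, and give each subtree hanging off the chain its own indeterminate as a constant value. The tower has root $\bC$ and one branch $(\bC(t),\{t\})$. So branches are needed even for 2-transitive groups.
\end{example}

\subsection{Related work}

Nagpal and Snowden went on to classify the $\fS$-primes that are not radical \cite{NS2}. For $\fS$ acting on $\bN \times [d]$, Kummer and Riener \cite{KR} described invariant primes and orbit closures using families of varieties, which are essentially towers whose branches have no branches. Draisma, Eggermont and Farooq \cite{DEF} studied irreducible components in the same setting.

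Our generic points are a Zariski analog of Fra\"iss\'e limits; compare \cite{KeR}. The passage from a chain condition to an oligomorphic stabilizer goes back, for relational structures, to Pouzet \cite{pouzet}, and (S2) is modeled on Bodirsky's model-complete cores \cite{bodirsky}. The use of Seymour's lemma to decompose matroids with bounded circuits appears in \cite{DOO,DKO}. Our Theorem~\ref{thm:structure} may be seen as a field-theoretic counterpart of Lachlan's description of $\aleph_0$-categorical tree-decomposable structures \cite{lachlan}.

\subsection{Further directions}

We have not shown that every noetherian group admits a filling, so surjectivity in Theorem~\ref{thm:C3} is not proved in full generality. Listing the types for a given group is a combinatorial problem that we do not pursue; for towers without branches it is the problem of listing the closed $G$-subsets of $[r]^{\Omega}$. We do not treat non-radical ideals.

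\subsection{Notation}

Throughout, $S$ and $T$ denote finite sets.
\begin{description}[align=right,labelwidth=2cm,leftmargin=!]
\item[${[n]}$] the set $\{1,\ldots,n\}$
\item[$G_S$] the pointwise stabilizer of $S \subset \Omega$
\item[$R_S$] the ring $A[\xi_a]_{a \in S}$, whose spectrum is $\bA^S$
\item[$x|_S$] the image of $x \in \fX$ in $\bA^S$
\item[$x \le y$] $x$ is a specialization of $y$, that is, $x \in \ol{\{y\}}$
\item[$C_S(x)$] the closure of the $G_S$-orbit of $x$
\end{description}

\section{The space $\fX$}

\subsection{Orbit closures}

We work with all scheme-theoretic points of $\fX$, and represent them by functions $x \colon \Omega \to k$, where $k$ is a field over $A$. For $e \colon \Omega \to \Omega$ we write $xe=x \circ e$, so that $G$ acts on the right. Since a polynomial involves finitely many variables, we have
\begin{equation} \label{eq:emb}
xe \in C_S(xg) \quad \text{whenever $e \in \Emb(G)$ and $g \in G$ agree on $S$.}
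\end{equation}
In particular, closed $G$-subsets are stable under $\Emb(G)$.

\begin{proposition} \label{prop:closure}
Suppose that the stabilizer $H \subset G$ of $y \in \fX$ is oligomorphic. Then $x \in \ol{yG}$ if and only if $x \le ye$ for some $e \in \Emb(G)$.
\end{proposition}

\begin{proof}
The condition is sufficient by \eqref{eq:emb}. Let $x \in \ol{yG}$. Call a map $u \colon S \to \Omega$ good if it is the restriction of an element of $G$ and $x|_S \le y \circ u$. The point $y \circ u \in \bA^S$ depends only on the $H$-orbit of $u$. Thus $yG$ has finite image in $\bA^S$, and since $x|_S$ lies in the closure of this image, good maps exist. Restrictions of good maps are good. Exhaust $\Omega$ by finite sets $S_1 \subset S_2 \subset \cdots$. By K\"onig's lemma there is a compatible sequence of $H$-orbits of good maps $S_n \to \Omega$. Choose representatives that extend one another, and let $e$ be their union.
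\end{proof}

\subsection{The noetherian property} \label{ss:noeth}

The following criterion is due to Laudone--Snowden \cite{LS} and Ghosh--Lasota \cite{GL}. We recall the argument.

\begin{proposition}
Suppose that a subgroup $G'$ of $G$ preserves a total order on $\Omega$. Suppose also that, for each $d$, the finitely supported functions $\Omega \to \bN^d$ are well-quasi-ordered by the relation ``$\alpha \le \beta g$ pointwise for some $g \in G'$.'' Then $G$ is noetherian.
\end{proposition}

\begin{proof}
Suppose that a $G'$-stable ideal of the coordinate ring of $\bA^{\Omega \times [d]}$ is not generated by finitely many orbits. Choose elements $f_1,f_2,\ldots$ of it, each outside the ideal generated by the orbits of its predecessors. Say the variables of $f_n$ are indexed by $S_n \times [d]$, and take $f_n$ to have the least lexicographic leading monomial $m_n$ possible for this $S_n$. Encode $(S_n,m_n)$ as a function to $\bN^{d+1}$, and pass to an increasing subsequence. Since $A$ is noetherian, some leading coefficient lies in the ideal generated by the earlier ones. The corresponding leading term can then be canceled, contrary to minimality.
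\end{proof}

By Higman's lemma, this applies to $\Aut(\bQ,<)$ and to groups built from it and the trivial group by finitely many disjoint unions and wreath products. Hence it applies to $\fS$, to its wreath powers, and to $\Aut(Z)$ acting on $\Lambda(Z)$ for a reduced tower $Z$. The homogeneous rooted binary tree is the Fra\"iss\'e limit of the finite rooted binary trees, viewed as structures on their leaves. By Kruskal's theorem for labeled planar trees, its automorphism group is noetherian, even on the set of all vertices. The group of the homogeneous boron (unrooted trivalent) tree contains this one.

\medskip
\textit{We assume that $G$ is noetherian for the rest of this section.} We regard $\fX \times (\{0,1\}^{\Omega})^n$ as a closed $G$-subset of $\bA^{\Omega \times [n+1]}$, and write $1_S$ for the indicator function of $S$.

\begin{lemma}
The closed $G_S$-subsets of $\fX$ satisfy the descending chain condition.
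\end{lemma}

\begin{proof}
Let $S=\{s_1,\ldots,s_n\}$, and let $O \subset (\{0,1\}^{\Omega})^n$ be the open set of tuples $(\chi_i)$ with $\chi_i(s_i)=1$ for all $i$. A $G_S$-stable open set $U \subset \fX$ is the fiber of the $G$-stable open set $(U \times O)G$ over $(1_{\{s_1\}},\ldots,1_{\{s_n\}})$. So ascending chains of such sets $U$ stabilize.
\end{proof}

\subsection{Generic points}

Fix a $G$-irreducible closed subset $\fZ$ of $\fX$. Let $\cC_S$ be the finite set of $G_S$-irreducible components of $\fZ$. For $C \in \cC_S$, let $C^{\circ}$ be the complement in $\fZ$ of the other components. It is $G_S$-stable, open in $\fZ$, and dense in $C$. The zero set of any element of $R_S$ is $G_S$-stable, so the elements of $R_S$ that vanish on $C$ form a prime ideal. Let $\eta_C \in \bA^S$ be the corresponding point. We often use that a non-empty invariant open subset of an equivariantly irreducible set is dense.

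\begin{lemma} \label{lem:refine}
Let $S \subset T$ and $D \in \cC_T$. Then $D$ lies in a unique $C \in \cC_S$, and this is the only $C$ for which $D$ meets $C^{\circ}$. We have $\ol{DG_S}=C$ and $\eta_D|_S=\eta_C$.
\end{lemma}

\begin{proof}
The union of the sets $C^{\circ}$ is dense, so $D^{\circ}$ meets one of them. If $D$ meets $C^{\circ}$ then $D \cap C^{\circ}$ is dense in $D$, so $D$ lies in $C$ and in no other component. The set $D^{\circ}G_S$ is open in $C$, hence dense, and this gives the last two statements.
\end{proof}

We say that $y \in \fZ$ is {\bf generic} if $C_S(y) \in \cC_S$ for all $S$. In this case $\ol{yG}=\fZ$, all translates of $y$ are generic, and $y|_S=\eta_{C_S(y)}$. Also $y \in C_S(y)^{\circ}$, since any component containing $y$ contains $C_S(y)$.

\begin{proposition} \label{prop:exist}
The set $\fZ$ has a generic point.
\end{proposition}

\begin{proof}
We construct finite sets $\emptyset=S_0 \subset S_1 \subset \cdots$ exhausting $\Omega$, and components $\fZ=Y_0 \supset Y_1 \supset \cdots$ with $Y_n \in \cC_{S_n}$, subject to the following requirement.
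\begin{itemize}
\item[($\ast$)] For every $n$, every $T \supset S_n$, and every $D \in \cC_T$ with $D \subset Y_n$, there exist $m$ and $g \in G_{S_n}$ such that $g^{-1}T \subset S_m$ and $Y_m \subset Dg$.
\end{itemize}
There are countably many triples $(n,T,D)$, so it is enough to show how to handle one of them at a stage $m \ge n$. Both $D^{\circ}$ and $Y_m^{\circ}$ are non-empty open subsets of $Y_n$. Hence $U=D^{\circ}g \cap Y_m^{\circ}$ is non-empty for some $g \in G_{S_n}$. Let $S_{m+1}$ contain $S_m$, $g^{-1}T$, and the next element of $\Omega$, and let $Y_{m+1} \in \cC_{S_{m+1}}$ meet $U$. Since $Dg \in \cC_{g^{-1}T}$, Lemma~\ref{lem:refine} gives $Y_{m+1} \subset Y_m \cap Dg$.

By the same lemma, the points $\eta_{Y_n}$ are compatible. They define a point $y$, which lies in every $Y_n$. We claim that $C_{S_n}(y)=Y_n$. Let $f \in R_T$, with $T \supset S_n$, be a polynomial that does not vanish on $Y_n$. Choose $D \in \cC_T$ meeting $Y_n^{\circ} \cap \{f \ne 0\}$. Then $D \subset Y_n$ and $f(\eta_D) \ne 0$. With $g$ as in ($\ast$), we have $y|_{g^{-1}T}=\eta_{Dg}$, that is, $(yg^{-1})|_T=\eta_D$. So $f(yg^{-1}) \ne 0$, proving the claim. Finally, if $S \subset S_n$ then $C_S(y)=\ol{Y_nG_S}$, which belongs to $\cC_S$.
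\end{proof}

\begin{proposition} \label{prop:unique}
If $y$ and $y'$ are generic and $C_S(y)=C_S(y')$, then $y=y'h$ for some $h \in G_S$. In particular, the generic points of $\fZ$ form one $G$-orbit.
\end{proposition}

\begin{proof}
Say that $(T,g)$ matches $y$ with $y'$ if $C_T(y)=C_T(y'g)$. Suppose this holds, and let $T' \supset T$. The orbit $y'gG_T$ is dense in $C_T(y)$, so $y'g' \in C_{T'}(y)^{\circ}$ for some $g' \in gG_T$. Since $y'g'$ is generic, $(T',g')$ matches $y$ with $y'$. Thus we can enlarge $T$ without changing $g|_T$. We can enlarge $gT$ in the same way, because $(T,g)$ matches $y$ with $y'$ if and only if $(gT,g^{-1})$ matches $y'$ with $y$.

Start from $(S,1)$ and alternate these two steps. In the limit we obtain a permutation $h$, which lies in $G_S$ since $G$ is closed, such that $y|_T=(y'h)|_T$ for all $T$.
\end{proof}

\begin{corollary} \label{cor:stab}
Let $y$ be generic, with stabilizer $H$. If $g \in G$ and $yg \in C_S(y)^{\circ}$, then $g$ agrees on $S$ with an element of $H$.
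\end{corollary}

\begin{proof}
We have $C_S(yg)=C_S(y)$, so $ygh=y$ for some $h \in G_S$.
\end{proof}

\subsection{The stabilizer of a generic point}

\begin{proposition} \label{prop:wqo}
Let $y \in \fZ$ be generic, with stabilizer $H$. For any finite subsets $S_1,S_2,\ldots$ of $\Omega$, there exist $i<j$ and $h \in H$ with $hS_i \subset S_j$. In particular, $H$ is oligomorphic.
\end{proposition}

\begin{proof}
Let $U_i \subset \fZ \times \{0,1\}^{\Omega}$ be the open set of pairs $(x,\chi)$ with $x \in C_{S_i}(y)^{\circ}$ and $\chi|_{S_i}=1$. By the chain condition, $U_j \subset \bigcup_{i<j} U_iG$ for some $j$. Since $(y,1_{S_j}) \in U_j$, there exist $i<j$ and $g \in G$ with $yg \in C_{S_i}(y)^{\circ}$ and $gS_i \subset S_j$. Now apply Corollary~\ref{cor:stab}. Taking all $S_i$ of size $n$ shows that $H$ has finitely many orbits on $n$-element sets.
\end{proof}

\begin{proposition} \label{prop:criterion}
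Let $y \in \fX$ have stabilizer $H$. Then $y$ is generic in $\ol{yG}$ if and only if $H$ is oligomorphic and every $e \in \Emb(G)$ with $y \le ye$ belongs to $\Emb(H)$.
\end{proposition}

\begin{proof}
Suppose that $y$ is generic. Then $H$ is oligomorphic. If $y \le ye$ then $ye$ lies in the open set $C_S(y)^{\circ}$. By \eqref{eq:emb}, so does $yg$ for some $g$ that agrees with $e$ on $S$. By Corollary~\ref{cor:stab}, $e$ agrees on $S$ with an element of $H$.

Conversely, suppose that the two conditions hold, and let $z$ be a generic point of $\ol{yG}$. By Proposition~\ref{prop:closure}, we have $z \le ye$ and $y \le ze'$ for some $e,e' \in \Emb(G)$. Then $y \le yee'$, so $ee' \in \Emb(H)$. Given $S$, choose $g \in G$ agreeing with $e'$ on $S$. By \eqref{eq:emb}, we have $y \in C_S(zg)$. Since $eg$ agrees on $S$ with an element of $H$, we also have $zg \le yeg \in C_S(y)$. Thus $C_S(y)=C_S(zg)$, which is a component.
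\end{proof}

\section{Towers}

We use the standard properties of regular field extensions \cite[Ch.~VIII, \S 4]{lang}. In particular, algebraically independent regular extensions are linearly disjoint, and their compositum is regular.

\subsection{Circuits}

Let $F \subset L$ be fields and let $\Lambda \subset L$. For $S \subset \Lambda$, let $\rk_F(S)$ be the transcendence degree of $F(S)/F$. This is the rank function of a matroid; see \cite{oxley} for background. A {\bf circuit over $F$} is a minimal subset of $\Lambda$ that is algebraically dependent over $F$. A non-empty set of transcendental elements is {\bf connected over $F$} if any two distinct elements of it belong to a circuit contained in it. The maximal connected subsets, called {\bf components}, partition the transcendental elements of $\Lambda$, and generate algebraically independent extensions of $F$. For $T \subset \Lambda$, replacing $F$ by $F(T)$ contracts $T$ in the matroid. Hence each circuit over $F(T)$ with at least two elements is contained in a circuit over $F$.

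\begin{lemma}[Seymour; see \cite{DOO,DKO}] \label{lem:seymour}
If $T$ is a circuit of maximal size in a finite connected matroid $M$, then every circuit of $M/T$ has fewer than $\# T$ elements.
\end{lemma}

The lemma also holds for infinite connected sets $\Lambda$, since each finite subset of $\Lambda$ lies in a finite connected subset.

For the next two lemmas, let $H$ be a group of $F$-automorphisms of $L$ that preserves $\Lambda$ and is oligomorphic on it. Let $E=L^H$, and let $K$ be the field of elements with finite $H$-orbit. Thus $K$ is the algebraic closure of $E$ in $L$, and $\rk_K=\rk_E$.

\begin{lemma} \label{lem:artin}
The extension $L/E$ is separable. For any finite $S,T \subset \Lambda$, there exists $h \in H$ such that $\rk_K(hS \cup T)=\rk_K(S)+\rk_K(T)$.
\end{lemma}

\begin{proof}
Let $u_1,\ldots,u_n \in L$ be linearly independent over $E$. By Artin's argument, no non-zero $(b_i) \in L^n$ satisfies $\sum b_i h(u_i)=0$ for all $h \in H$: the solution space is $H$-stable, so a solution of minimal support with one entry equal to~1 would lie in $E^n$. Hence some square matrix $(h_j(u_i))$ is invertible. In characteristic $p$, the matrix $(h_j(u_i^p))$ is then invertible too, so the $u_i^p$ are linearly independent over $E$. This proves separability.

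For the second statement, we may assume that $S$ is algebraically independent over $E$. Enumerate it as a tuple $s$, and suppose that every $hs$ is algebraically dependent over $E(T)$. The pointwise stabilizer of $T$ fixes $E(T)$ and has finitely many orbits on $Hs$. So a product of finitely many non-zero polynomials over $E(T)$ vanishes on all of $Hs$. This contradicts the first paragraph, applied to monomials in $s$.
\end{proof}

\begin{lemma} \label{lem:drop}
Suppose that all circuits over $F$ have size at most $n$, where $n \ge 1$. Then the same is true over $K$. If moreover $\Lambda$ is connected over $F$ and $n \ge 2$, then all circuits over $K$ have size at most $n-1$.
\end{lemma}

\begin{proof}
Let $C$ be a circuit over $K$ of size $s \ge 2$, and let $T \subset \Lambda$ be finite. We claim that there is a circuit over $F(T)$ of size at least $s$. The first statement then follows by taking $T$ empty. The second follows from Lemma~\ref{lem:seymour}, by taking $T$ to be a largest circuit over $F$.

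Choose a non-zero polynomial over $K$ that vanishes on $C$. Its coefficients and their finitely many $H$-conjugates generate an extension of $F$ of some finite transcendence degree $t$, over which every translate of $C$ is dependent. By Lemma~\ref{lem:artin}, we can choose translates $C_1,C_2,\ldots$ of $C$ such that $C_m$ is independent over $K$ from $T_{m-1}=T \cup C_1 \cup \cdots \cup C_{m-1}$. We have
\[ \rk_F(T_m) \le t+\# T+m(s-1), \]
which is less than $ms$ for large $m$. So some $C_m$ is dependent over $F(T_{m-1})$. Its proper subsets are independent even over $K(T_{m-1})$. Thus $C_m$ is a circuit over $F(T_{m-1})$, and is therefore contained in a circuit over $F(T)$.
\end{proof}

\subsection{Reduced towers}

\begin{definition} \label{def:reduced}
A tower $Z=(K,V;Z_1,\ldots,Z_m)$ over $F$ is {\bf reduced} if:
\begin{enumerate}[(a)]
\item $\Lambda(Z)$ generates the field $L(Z)$ over $F$;
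\item every element of $K$ has a finite $\Aut(Z)$-orbit; and
\item the $Z_i$ are pairwise non-isomorphic reduced towers over $K$, and each $\Lambda(Z_i)$ is connected over $K$.
\end{enumerate}
\end{definition}

When there are no branches, this just means that $K=F(V)$.

\begin{proposition} \label{prop:tower-unique}
Reduced towers over $F$ with isomorphic unfoldings are isomorphic.
\end{proposition}

\begin{proof}
An element $u \in L(Z) \setminus K$ lies in the field generated by finitely many copies of the branches. By permuting copies, we can move this field to infinitely many fields that pairwise intersect in $K$. Thus $u$ has an infinite orbit. It follows that $K$ is exactly the field of elements with finite $\Aut(Z)$-orbit. Then $V=\Lambda(Z) \cap K$, and the copies of the $\Lambda(Z_i)$ are the components of $\Lambda(Z)$ over $K$. These determine the unfoldings of the branches, and so, by induction, the branches.
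\end{proof}

\subsection{The structure theorem}

\begin{theorem} \label{thm:structure}
Let $L=F(\Lambda)$ with $\Lambda$ countable, and let $\Gamma$ be the group of all $F$-automorphisms of $L$ preserving $\Lambda$. Suppose that $\Gamma$ is oligomorphic on $\Lambda$ and that the circuits over $F$ have bounded size. Then $(L,\Lambda)$ is the unfolding of a reduced tower over $F$.
\end{theorem}

\begin{proof}
Let $E=L^{\Gamma}$, and let $K$ be the field of elements with finite $\Gamma$-orbit. By Lemma~\ref{lem:drop}, it suffices to prove the theorem assuming only that $\Gamma$ is oligomorphic and that the circuits over $K$ have size at most $n$. We do this by induction on $n \ge 1$, for all base fields at once.

The set $V=\Lambda \cap K$ is finite, being a finite union of finite orbits. Let $\Delta$ range over the components of $\Lambda$ over $K$, which are also its components over $E$. The group $\Gamma$ permutes them with finitely many orbits.

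\textit{Step 1: if $E \subset F' \subset K$ with $F'/E$ finite, then $(F'(\Delta),\Delta)$ is the unfolding of a reduced tower over $F'$.} If $\Delta$ is a singleton, use a tower without branches. Otherwise $n \ge 2$. The elements of $\Gamma$ that fix $F'$ pointwise and fix a chosen element of $\Delta$ form an oligomorphic group that preserves $\Delta$. So the full automorphism group of $(F'(\Delta),\Delta)$ over $F'$ is oligomorphic. As $\Delta$ is connected over $F'$, Lemma~\ref{lem:drop} shows that the inductive hypothesis applies.

\textit{Step 2: $K/E$ is finite, and the fields $K(\Delta)$ are regular and linearly disjoint over $K$.} Let $E_{\Delta}$ be the algebraic closure of $E$ in $E(\Delta)$. It lies in the root of the tower given by Step~1 for $F'=E$, so it is finite over $E$. Each $E_{\Delta}$ has finitely many $\Gamma$-conjugates. Hence $V$ and all the $E_{\Delta}$ generate a finite extension $E' \subset K$ of $E$. By Lemma~\ref{lem:artin}, $E(\Delta)/E$ is separable. So $E(\Delta)/E_{\Delta}$ is regular, and hence so is $E'(\Delta)/E'$. The fields $E'(\Delta)$ are algebraically independent over $E'$. They are therefore linearly disjoint, and their compositum $L$ is regular over $E'$. This forces $K=E'$.

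\textit{Step 3: every $\Delta$ has an infinite orbit under the pointwise stabilizer $\Gamma_1$ of $K$.} By Step~2, $\Gamma_1$ has finite index in $\Gamma$. Suppose that the stabilizer $H$ of $\Delta$ in $\Gamma_1$ has finite index. Then the elements of $K(\Delta)$ with finite $H$-orbit are exactly those of $K$. If $\Delta$ is a singleton, this gives $\Delta \subset K$, which is false. Otherwise, let $n'$ be the largest size of a circuit of $\Delta$ over $K$. Lemma~\ref{lem:drop}, applied to $H$ and $\Delta$ with base field $K$, says that these circuits have size at most $n'-1$, which is absurd.

By Steps 1--3, the pairs $(K(\Delta),\Delta)$ fall into finitely many isomorphism classes over $K$. Each class occurs infinitely often, and is the unfolding of a reduced tower $Z_i$ whose root is regular over $K$. Thus $(L,\Lambda)$ is the unfolding of $Z=(K,V;Z_1,\ldots,Z_m)$, regarded for now as a tower over $K$.

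\textit{Step 4: $K$ is finitely generated over $F$.} The finitely many fields, inclusions and marked elements that make up $Z$ are presented by finitely many polynomials over $K$. Let $K_0 \subset K$ be generated over $F$ by their coefficients and by $V$. The same presentations define a tower $Z_0$ with root $K_0$, from which $Z$ is obtained by replacing each field $M$ with $\Frac(M \otimes_{K_0} K)$. (The extensions in $Z_0$ are regular because geometric integrality descends along field extensions.) Hence $L=\Frac(L(Z_0) \otimes_{K_0} K)$ and $\Lambda \subset L(Z_0)$. Since $L=F(\Lambda)$, we get $K \subset L(Z_0)$, and so $K=K_0$ by linear disjointness.

Thus $Z$ is a tower over $F$, and it is reduced by construction.
\end{proof}

\section{Invariant subvarieties of $\fX$}

\subsection{Classification}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $Z$ be a reduced tower and $c \colon \Omega \to \Lambda(Z)$ a surjection. The point of $\fX$ defined by $c$ has residue field $L(Z)$, and so has stabilizer $H_c$. Its orbit closure is $G$-irreducible. By Proposition~\ref{prop:criterion}, $c$ is saturated if and only if this point is generic in its orbit closure.

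Suppose that $\Theta(\lambda,Z)=\Theta(\lambda',Z')$. By Proposition~\ref{prop:unique}, some $c \in \lambda$ and $c' \in \lambda'$ define the same point of $\fX$. So the two towers lie over the same prime of $A$, and there is an isomorphism of unfoldings carrying $c$ to $c'$. By Proposition~\ref{prop:tower-unique} we may take $Z=Z'$. The isomorphism then lies in $\Aut(Z)$, and so $\lambda=\lambda'$.

Now let $\fZ$ be $G$-irreducible, and let $y$ be a generic point of $\fZ$, with stabilizer $H$. Let $L$ be the residue field of $y$, let $F$ be that of its image in $\Spec(A)$, and let $c \colon \Omega \to L$ be the tautological point. Put $\Lambda=c(\Omega)$. Then $L=F(\Lambda)$, and $H$ acts on $L$ by $F$-automorphisms so that $c$ is equivariant. By Proposition~\ref{prop:wqo}, $H$ is oligomorphic on $\Lambda$.

Suppose that $\Lambda$ had circuits $C_1,C_2,\ldots$ over $F$ of strictly increasing size. Applying Proposition~\ref{prop:wqo} to finite sets $S_i$ with $c(S_i)=C_i$, we would find that some $C_j$ properly contains a translate of some $C_i$. This is impossible, as both are circuits. By Theorem~\ref{thm:structure}, $(L,\Lambda)$ is therefore the unfolding of a reduced tower $Z$. By the first paragraph $c$ is saturated, and $\fZ=\Theta(\lambda,Z)$, where $\lambda$ is the orbit of $c$.
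\end{proof}

\subsection{Points, equations, and containments}

For a closed $G$-subset $\fZ$ of $\fX$, let $\fZ_S$ be the closure of its image in $\bA^S$. An {\bf obstruction} for $\fZ$, of size $\# S$, is a point $u \in \bA^S \setminus \fZ_S$ such that $u|_T \in \fZ_T$ for all $T \subsetneq S$. If all obstructions have size at most $m$, then $x \in \fZ$ if and only if $x|_S \in \fZ_S$ whenever $\# S \le m$. In the next lemma $G$ is arbitrary.

\begin{lemma} \label{lem:obstruction}
Suppose that every closed $G$-subset of $\fX \times \{0,1\}^{\Omega}$ is a finite union of $G$-irreducible ones. Then the obstructions for any closed $G$-subset $\fZ$ of $\fX$ have bounded size.
\end{lemma}

\begin{proof}
Suppose that $u_j \in \bA^{S_j}$, for $j \ge 1$, are obstructions of distinct sizes. Extend $u_j$ by zero to a point $x_j$ of $\fX$, and let $\fY$ be the closure of the union of the orbits of the points $(x_j,1_{S_j})$. Let $U_j$ be the open set of $(x,\chi) \in \fY$ with $x|_{S_j} \notin \fZ_{S_j}$ and $\chi|_{S_j}=1$. It contains $(x_j,1_{S_j})$. If $(x_i,1_{S_i})g \in U_j$, then $gS_j \subset S_i$ and $u_i|_{gS_j} \notin \fZ_{gS_j}$; so $gS_j=S_i$ and $i=j$. By density, the non-empty open sets $U_jG$ are pairwise disjoint. A $G$-irreducible subset of $\fY$ meets at most one of them, so finitely many such subsets cannot cover $\fY$.
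\end{proof}

\begin{corollary} \label{cor:points}
Suppose that $G$ is noetherian. Let $\fZ=\Theta(\lambda,Z)$ and $c \in \lambda$.
\begin{enumerate}[(a)]
\item The points of $\fZ$ are the specializations of the points $ce$, for $e \in \Emb(G)$.
\item For $c' \in \lambda'$, we have $\Theta(\lambda',Z') \subset \fZ$ if and only if $c' \le ce$ for some $e \in \Emb(G)$.
\item The variety $\fZ_S$ is the closure of the finite set $\{(cg)|_S \mid g \in G\}$. There is an $m$ such that the equations of the $\fZ_S$ with $\# S \le m$ cut out $\fZ$.
\end{enumerate}
\end{corollary}

\begin{proof}
Parts (a) and (b) follow from Proposition~\ref{prop:closure}, and (c) follows from (S1) and Lemma~\ref{lem:obstruction}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:converse}]
One direction is Theorem~\ref{thm:main}. Suppose conversely that the stated condition holds. Then some type exists, so $G$ is oligomorphic. We check the chain condition in $\fX$; the same argument applies to each $\bA^{\Omega \times [d]}$. Let $\fZ^1 \supset \fZ^2 \supset \cdots$ be closed $G$-subsets with intersection $\fZ$. By Lemma~\ref{lem:obstruction}, the obstructions for $\fZ$ have size at most some $m$. The ideal of $\fZ$ is the union of the ideals of the $\fZ^n$, each $R_S$ is noetherian, and the sets of size at most $m$ form finitely many orbits. So there is an $n$ such that $\fZ^n_S=\fZ_S$ whenever $\# S \le m$. Thus $\fZ^n=\fZ$.
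\end{proof}

\begin{remark} \label{rmk:discrete}
Let $Z$ be a reduced tower, and put $\Lambda=\Lambda(Z)$. Apply Lemma~\ref{lem:obstruction} to the noetherian group $\Aut(Z)$ and the closure of the tautological point of $\bA^{\Lambda}$. We obtain an $m$ such that a map between subsets of $\Lambda$ preserves all polynomial relations as soon as it preserves those in at most $m$ variables. For each of the finitely many orbits of tuples $q$ in $\Lambda$ of length at most $m$, consider the relation on $\Lambda$ consisting of the tuples that are specializations of $q$. These relations determine $\Aut(Z)$ and the condition in (S2), and hence the set of types. Each relation is a finite union of orbits of the group that permutes the copies of the branches at all levels. So only countably many such relational structures occur, whatever $A$ is.
\end{remark}

\subsection{Bounded subvarieties} \label{ss:bounded}

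Assume that $G$ is noetherian. As in \cite{NS}, a subset of $\fX$ is {\bf bounded} if the number of distinct coordinates of its points is bounded, and $\bA^{[r]} \subset \bA^r$ is the locus with distinct coordinates. The set $\Theta(\lambda,Z)$ is bounded exactly when $Z$ has no branches. In this case the discrete datum can be chosen independently of the variety.

\begin{proposition}
The bounded $G$-irreducible closed subsets of $\fX$ correspond bijectively to the $\fS_r$-orbits of pairs $(\mu,v)$, for variable $r$, where $v \in \bA^{[r]}$ and $\mu$ is a $G$-irreducible closed subset of $[r]^{\Omega}$ containing a surjection. The set attached to $(\mu,v)$ is the closure of $\{v \circ b \mid b \in \mu\}$.
\end{proposition}

\begin{proof}
The map $b \mapsto vb$ is continuous and equivariant, so this closure is $G$-irreducible. Every bounded $G$-irreducible set arises, by Theorem~\ref{thm:main}. If $x$ lies in the closure then, for each $S$, the set of $b \in \mu$ with $x|_S \le (vb)|_S$ is closed and non-empty. By compactness, $x \le vb$ for some $b \in \mu$.

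Suppose that $(\mu',v')$ gives the same set, where $v' \in \bA^{[r']}$. By the Baire category theorem some $b' \in \mu'$ has dense orbit, and it is necessarily surjective. We have $v'b' \le vb$ with $b \in \mu$, so $b'=\gamma b$ for some function $\gamma \colon b(\Omega) \to [r']$. Thus $r' \le r$, and $r=r'$ by symmetry. Hence $\gamma \in \fS_r$, and we have $v'\gamma \le v$ and $\mu' \subset \gamma\mu$. Similarly, $v\delta \le v'$ and $\mu \subset \delta\mu'$ for some $\delta \in \fS_r$. Since $\delta\gamma$ has finite order, all four relations are equalities.
\end{proof}

For $G=\fS$, the set $\mu$ is specified by the sizes of the fibers of a point with dense orbit. Arranging these in decreasing order gives an $\infty$-partition, and $v$ is then determined up to the automorphisms of that partition. This is the parametrization of \cite[Theorem~1.1]{NS}.

\begin{corollary}
Suppose that $A$ is a field and $\Omega$ is infinite. Then every proper closed $G$-subset of $\fX$ is bounded if and only if $G$ is transitive on $n$-element subsets for every $n$.
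\end{corollary}

\begin{proof}
If $Z$ has a branch, then $c \in \lambda$ takes algebraically independent values on an infinite subset of $\Omega$. If every finite set can be moved into this subset, then $\Theta(\lambda,Z)=\fX$. Conversely, suppose that $G$ is not transitive on $n$-element sets. By Ramsey's theorem, some infinite $\Omega' \subset \Omega$ contains no member of some orbit $O$ of such sets. The monomials $\prod_{a \in S} \xi_a$, for $S \in O$, cut out a proper closed $G$-subset that contains every point supported on $\Omega'$.
\end{proof}

By Cameron's theorem \cite{cameron}, there are five closed groups with this property, and all of them contain $\Aut(\bQ,<)$.

\section{The correspondence with C3 subsets}

\subsection{Folding}

The following lemma produces finitary points from towers.

\begin{lemma} \label{lem:fold}
Let $Z$ be a reduced tower with root $K$. Let $\Lambda' \subset \Lambda(Z)$ be any subset, and let $T \subset \Lambda(Z)$ be finite. There is a $K$-algebra endomorphism $\rho$ of $B(Z)$ that fixes $T$ pointwise, maps $\Lambda'$ into $\Lambda'$, and maps $\Lambda(Z)$ onto a finite subset of itself.
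\end{lemma}

\begin{proof}
Call a $K$-algebra endomorphism admissible if it maps $\Lambda(Z)$ into itself. Call two subsets of $\Lambda(Z)$ equivalent if each is mapped into the other by an admissible endomorphism. We prove the lemma by induction, together with the statement that there are finitely many equivalence classes.

Let $\Lambda'_{i,n} \subset \Lambda(Z_i)$ be the part of $\Lambda'$ in the $n$th copy of the $i$th branch. By the universal property of the tensor product, we obtain an admissible endomorphism of $B(Z)$ by sending each copy of $B(Z_i)$ to any copy of $B(Z_i)$, through any admissible endomorphism of $B(Z_i)$. So the class of $\Lambda'$ is determined by $\Lambda' \cap V$ and, for each $i$, the set of classes of the $\Lambda'_{i,n}$. Thus there are finitely many classes.

Select finitely many copies, including all those that meet $T$ and, for each $i$, one for each class that occurs among the $\Lambda'_{i,n}$. First map every other copy to a selected copy of the same class, carrying its part of $\Lambda'$ into $\Lambda'$. Then apply the inductive hypothesis inside each selected copy. The composition is the desired $\rho$.
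\end{proof}

\subsection{Fillings}

Nagpal and Snowden complete a finite tuple to a finitary point by repeating one extra value infinitely often \cite[\S 6]{NS}. For other groups several extra values are needed, and their number grows with the tuple. The next definition provides an index set for them.

\begin{definition} \label{def:filling}
A {\bf filling} for $G$ consists of:
\begin{itemize}
\item a noetherian permutation group $G^+$ on a countable set $\Omega^+ \supset \Omega$, which preserves $\Omega$ and acts on it by elements of $G$; and
\item for each non-empty finite $S \subset \Omega$, a map $p_S \colon \Omega \to \Omega^+$ that has finite image and fixes $S$ pointwise.
\end{itemize}
We require that every function $x$ from $\Omega$ to a finite set extend to a function $x^+$ on $\Omega^+$ such that each $x^+ \circ g \circ p_S$, for $g \in G^+$, is a pointwise limit of elements of $xG$.
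\end{definition}

A filling for $G$ is also one for any larger group. It induces a filling for $G$ acting on $\Omega \times [d]$, as one sees by regarding functions on $\Omega \times [d]$ as tuple-valued functions on $\Omega$. So the three examples below cover all the groups in Theorem~\ref{thm:C3}. In each of them $G^+$ is $G$ acting on a larger set, and is noetherian by \S \ref{ss:noeth}. We also have $g \circ p_S=p_{gS} \circ g$, so only the functions $x^+p_S$ need to be considered. We refer to the values of $x$ as colors.

\begin{example}
Let $G=\Aut(\bQ,<)$. Adjoin to $\bQ$ a symbol $a^+$ for each $a \in \bQ \cup \{-\infty\}$. Let $p_S$ send the interval of $\bQ \setminus S$ with left endpoint $a$ to $a^+$. Let $x^+(a^+)$ be a color that occurs in $(a,b)$ for every $b>a$. An element of $G_S$ can move finitely many points in each interval to points of the corresponding color. So $x^+p_S$ is a pointwise limit of translates of $x$.
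\end{example}

\begin{example}
Let $G$ be the $n$-fold wreath power of $\fS$, acting on the leaves of the infinitely branching rooted tree of height $n$. Let $\Omega^+$ be the set of all vertices. Let $p_S(a)$ be the first vertex on the path from $a$ to the root that lies on or above an element of $S$. Working up from the leaves, let $x^+(v)$ be a color taken by infinitely many children of $v$. Any finitely many leaves with $p_S(a)=v$ can be moved by $G_S$ to leaves of color $x^+(v)$, by descending through children of that color. This can be done for all $v$ at once.
\end{example}

\begin{example}
Let $\Omega$ be the set of leaves of the homogeneous rooted binary tree. Adjoin a symbol $v^+$ for each vertex $v$, including the leaves. For $a \notin S$, let $w$ be the lowest ancestor of $a$ that lies above an element of $S$, let $v$ be the lowest common ancestor of the elements of $S$ below $w$, and put $p_S(a)=v^+$. Thus $a$ branches off the tree spanned by $S$ along the edge above $v$.

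The proper ancestors of $v$ form a dense chain with no lowest element, and a copy of the whole tree hangs off this chain at each of them. In each copy, some color class contains every finite tree. Indeed, if color $i$ omitted a finite tree $T_i$ for every $i$, then the tree obtained by substituting $T_2$ for each leaf of $T_1$, then $T_3$ for each leaf, and so on, could not be colored. Let $x^+(v^+)$ be a color with this property for ancestors arbitrarily close to $v$. Given a finite $T \supset S$, we can move the subtrees of $T$ that hang off the edge above $v$ to subtrees of color $x^+(v^+)$ hanging off the same edge in the same order. By homogeneity, one element of $G_S$ does this for all $v$.
\end{example}

\subsection{The correspondence}

\begin{proof}[Proof of Theorem~\ref{thm:C3}]
The finitary points of a closed $G$-subset form a C3 subset, since each polynomial involves finitely many variables. Let $c \in \lambda$, and apply Lemma~\ref{lem:fold} with $T=c(S)$. Then $\rho c$ is a finitary specialization of $c$ that agrees with $c$ on $S$. As $S$ is arbitrary, finitary points are dense in $\Theta(\lambda,Z)$, and hence in every closed $G$-subset. This proves injectivity.

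Now fix a filling, and let $\fY$ be a C3 subset. We must show that every finitary point $x \colon \Omega \to k$ of $\ol{\fY}$ lies in $\fY$. Put
\[ \fY^+=\{ u \in \bA^{\Omega^+} \mid u \circ g \circ p_S \in \fY \text{ for all $g \in G^+$ and all $S$} \}. \]
Each map $u \mapsto u g p_S$ is a morphism to some $\fX_{\cU}$, so $\fY^+$ is a closed $G^+$-subset. Since $\fY$ is $G$-stable and $\Pi$-closed, we have:
\begin{enumerate}[(i)]
\item every point of $\fY$ is the restriction of a point of $\fY^+$, by Definition~\ref{def:filling};
\item every finitary point $u$ of $\fY^+$ restricts to a point of $\fY$, as $up_S$ agrees with $u$ on $S$.
\end{enumerate}

By Theorem~\ref{thm:main} for $G^+$, the set $\fY^+$ is a finite union of orbit closures of saturated maps $c \colon \Omega^+ \to \Lambda(Z)$. By (i), $x$ lies in the closure of the $G$-orbit of $c|_{\Omega}$ for one such $c$. The stabilizer of $c|_{\Omega}$ in $G$ is oligomorphic, so Proposition~\ref{prop:closure} gives $e \in \Emb(G)$ with $x \le ce$. Put $\Lambda'=c(e(\Omega))$. Then $x=\phi \circ ce$ for a homomorphism $\phi \colon A[\Lambda'] \to k$, where $A[\Lambda']$ is the $A$-subalgebra of $B(Z)$ generated by $\Lambda'$.

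Given $S$, let $\rho$ be as in Lemma~\ref{lem:fold} for $\Lambda'$ and $T=c(e(S))$. The point $\rho c$ is a finitary specialization of $c$, so it lies in $\fY^+$. By (ii), its restriction to $\Omega$ lies in $\fY$. Since $\fY$ is $G$-stable and $\Pi$-closed, $\rho ce$ lies in $\fY$ too. This point takes values in $\Lambda'$, so we can form its specialization $\phi\rho ce$, which lies in $\fY$ because the sets $\fY \cap \fX_{\cU}$ are closed. Now $\phi\rho ce$ agrees with $x$ on $S$. As $S$ is arbitrary and $\fY$ is $\Pi$-closed, we conclude that $x \in \fY$.
\end{proof}

\begin{thebibliography}{DOO}

\bibitem[Bo]{bodirsky} M.~Bodirsky. Cores of countably categorical structures. \emph{Log.\ Methods Comput.\ Sci.} {\bf 3} (2007).

\bibitem[Ca]{cameron} P.~J.~Cameron. Transitivity of permutation groups on unordered sets. \emph{Math.\ Z.} {\bf 148} (1976), 127--139.

\bibitem[Co1]{cohen} D.~E.~Cohen. On the laws of a metabelian variety. \emph{J.\ Algebra} {\bf 5} (1967), 267--273.

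\bibitem[Co2]{cohen2} D.~E.~Cohen. Closure relations, Buchberger's algorithm, and polynomials in infinitely many variables. In \emph{Computation theory and logic}, Lecture Notes in Comput.\ Sci.\ {\bf 270} (1987), 78--87.

\bibitem[DKO]{DKO} M.~DeVos, O.~Kwon, S.~Oum. Branch-depth: generalizing tree-depth of graphs. \emph{European J.\ Combin.} {\bf 90} (2020).

\bibitem[DOO]{DOO} G.~Ding, B.~Oporowski, J.~Oxley. On infinite antichains of matroids. \emph{J.\ Combin.\ Theory Ser.\ B} {\bf 63} (1995), 21--40.

\bibitem[DEF]{DEF} J.~Draisma, R.~H.~Eggermont, A.~Farooq. Components of symmetric wide-matrix varieties. arXiv:2103.05415.

\bibitem[GL]{GL} A.~Ghosh, S.~Lasota. Equivariant ideals of polynomials. arXiv:2402.17604.

\bibitem[KeR]{KeR} A.~S.~Kechris, C.~Rosendal. Turbulence, amalgamation, and generic automorphisms of homogeneous structures. \emph{Proc.\ Lond.\ Math.\ Soc.} {\bf 94} (2007), 302--350.

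\bibitem[KuR]{KR} M.~Kummer, C.~Riener. Equivariant algebraic and semi-algebraic geometry of infinite affine space. arXiv:2203.11921.

\bibitem[Lac]{lachlan} A.~H.~Lachlan. $\aleph_0$-categorical tree-decomposable structures. \emph{J.\ Symbolic Logic} {\bf 57} (1992), 501--514.

\bibitem[Lan]{lang} S.~Lang. \emph{Algebra}, revised third edition. Springer, 2002.

\bibitem[LS]{LS} R.~P.~Laudone, A.~Snowden. Systems of ideals parametrized by combinatorial structures. arXiv:2304.03686.

\bibitem[NS1]{NS} R.~Nagpal, A.~Snowden. Symmetric subvarieties of infinite affine space. arXiv:2011.09009.

\bibitem[NS2]{NS2} R.~Nagpal, A.~Snowden. Symmetric ideals of the infinite polynomial ring. arXiv:2107.13027.

\bibitem[Ox]{oxley} J.~Oxley. \emph{Matroid theory}, second edition. Oxford University Press, 2011.

\bibitem[Po]{pouzet} M.~Pouzet. Mod\`ele universel d'une th\'eorie $n$-compl\`ete: mod\`ele uniform\'ement pr\'ehomog\`ene. \emph{C.\ R.\ Acad.\ Sci.\ Paris S\'er.\ A-B} {\bf 274} (1972).

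\end{thebibliography}

\end{document}
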